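\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\NN}{\textup{\textsc{nn}}}
\newcommand{\CI}{\textup{\textsc{ci}}}
\newcommand{\alg}{\textup{\textsc{alg}}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}

\title{A Short Analysis of Online Broadcast Range Assignment\\ in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_0,\ldots,p_{n-1}$ be points in $\Reals^2$ that are revealed in this order. In the online broadcast range-assignment problem, each new point must be brought within the transmission range of an earlier one, ranges can only grow, and a range $r$ costs $r^\alpha$. De Berg, Markovic and Umboh proved that the strategy \textsc{Nearest-Neighbor} (\NN) has constant competitive ratio for $\alpha\geq2$, and that \textsc{Cheapest Increase} (\CI) has constant competitive ratio for $\alpha>2$. We give a short proof of this result, with no loss in any constant.
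\begin{itemize}
\item For $\alpha>2$ we obtain their bound by integrating one disk-packing inequality. No potential function is needed.
\item For $\alpha=2$ we replace their case analysis by the observation that certain $60^\circ$ sectors are disjoint. This lowers their bound from 322 to 54, and it applies to \CI\ as well.
\end{itemize}
\end{abstract}

\section{Introduction}
A wireless device that transmits over a longer distance uses more energy. When a network grows, we therefore want to reach every new device while keeping the transmission ranges small.

Formally, points $p_0,\ldots,p_{n-1}\in\Reals^2$ arrive one at a time. Each point $p_i$ has a range $r(p_i)$, initially zero, and it can send to all points at distance at most $r(p_i)$. After every arrival, a message from the source $p_0$ must be able to reach all points present, possibly via other points. To achieve this an algorithm may raise ranges, but it may never lower them. Its cost is the final value of $\sum_i r(p_i)^\alpha$, where the constant $\alpha$ is the \emph{distance-power gradient}. Let $\OPT$ be the least cost achievable under these rules when the sequence is known in advance. We call an algorithm \emph{$c$-competitive} if its cost is at most $c\cdot\OPT$ on every input; we will not need an additive constant.

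The problem was introduced by De Berg, Markovic and Umboh~\cite{BMU}, who studied two greedy strategies. Both act only if the new point $p_j$ is outside the range of every earlier point. They then pick one earlier point and raise its range just enough to reach~$p_j$.
\begin{itemize}
\item \textsc{Nearest-Neighbor} (\NN) picks a point closest to $p_j$.
\item \textsc{Cheapest Increase} (\CI) picks a point for which the cost goes up the least.
\end{itemize}
Ties are broken arbitrarily. The main result of~\cite{BMU} bounds the competitive ratio of these strategies in the plane. For $\alpha>2$, both have ratio at most
\[
\min_{2<\beta\leq\alpha}F_\beta,
\qquad\text{where}\qquad
F_\beta:=\beta\,\frac{2^\beta-3}{2^{\beta-1}-\beta},
\]
and for $\alpha=2$ the ratio of \NN\ is at most 322. For \CI\ and $\alpha=2$, a constant ratio is left as a conjecture. The same paper contains lower bounds and results for the line and for general metric spaces, which we do not revisit. De Berg, Sadhukhan and Spieksma~\cite{BSS} later studied a model in which a few ranges may be raised or lowered per update. Carmi, Katz and Tomer~\cite{CKT} returned to the online model and report improvements to some of the results of~\cite{BMU}.\footnote{We know~\cite{CKT} only from its abstract, so we do not claim that our bounds for $\alpha=2$ are the best known. All comparisons with~\cite{BMU} refer to its arXiv version.}

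\paragraph{Our contribution.}
We give a short and self-contained proof of the planar result; see Table~\ref{table:results}. The original proof has two long parts, and we replace both.

For $\alpha>2$, De Berg \emph{et al.}\ define a potential as the volume between envelopes of paraboloid-like surfaces. They bound its decrease at each arrival by a solid of revolution, and then compute the volumes involved. We use instead that some disks in the plane are disjoint, because their radii add up to at most the distance between their centers. These disks are the horizontal cross sections of their solids, which is why the same constant appears. What is new here is that disjointness can be checked directly, so that the potential and the envelopes disappear.

For $\alpha=2$, they place a small disk at the midpoint of each connection made by \NN, and separate these disks by a trigonometric case analysis. We use a different region: a sector whose apex is the new point and which opens toward the point that serves it. Disjointness then takes a few lines and no cases. It also does not depend on which point is picked, so it gives the conjectured constant ratio for~\CI.

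\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
gradient & strategy & upper bound in~\cite{BMU} & upper bound here\\
\hline
$\alpha>2$ & \NN\ and \CI & $\min_{2<\beta\leq\alpha}F_\beta$ & the same (Theorem~\ref{thm:large})\\
$\alpha=2$ & \NN & 322 & 54 (Theorem~\ref{thm:two})\\
$\alpha=2$ & \CI & $O(1)$ conjectured & 54 (Theorem~\ref{thm:two})
\end{tabular}
\caption{Competitive ratios in the plane.}
\label{table:results}
\end{table}

The charging step in Lemma~\ref{lem:charge} is also from~\cite{BMU}, and we include its proof. Our sectors are cut from the disks that are used there to analyze a variant of \NN; see the end of Section~\ref{se:two}. Bounding a sum of squared edge lengths by the areas of disjoint regions is a classical method for minimum spanning trees~\cite{GP}, which Wan \emph{et al.}~\cite{WCLF} applied to the static broadcast problem. Counting nearest-neighbor distances scale by scale is familiar from online Steiner trees~\cite{AA}.

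\paragraph{Notation.}
We write $|pq|$ for the distance between $p$ and $q$, and $x_+:=\max(x,0)$. Throughout, \alg\ is either \NN\ or \CI, run on a fixed input. For $j\geq1$ let $d_j:=\min_{i<j}|p_ip_j|$. Let $U$ be the set of indices $j\geq1$ such that $p_j$, when it arrives, is outside the range of every earlier point. Note that $d_j>0$ for $j\in U$.

\section{Online range assignment in the plane}
We first reduce the analysis to the points served by one disk of an optimal solution. Call $J\subseteq U$ a \emph{cluster} with center $o\in\Reals^2$ and radius $\rho>0$ if
\[
d_j\leq|op_j|\leq\rho\qquad\text{for all } j\in J.
\]

\begin{lemma}\label{lem:charge}
Let $0<\beta\leq\alpha$. If $\sum_{j\in J}(d_j/\rho)^\beta\leq c$ whenever $J$ is a cluster with radius $\rho$, then $\cost(\alg)\leq c\cdot\OPT$.
\end{lemma}
\begin{proof}
The arrival of $p_j$ costs nothing if $j\notin U$. Otherwise it costs at most $d_j^\alpha$, since raising the range of a nearest earlier point costs at most this much, and \CI\ takes the cheapest option.

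Let $\rho_k$ be the final range of $p_k$ in an optimal solution. That solution reaches $p_j$ upon its arrival and never lowers a range. Hence we can assign each $j\in U$ to an index $k<j$ with $|p_kp_j|\leq\rho_k$. As $k<j$, we also have $d_j\leq|p_kp_j|$. So the set $J_k$ of indices assigned to $k$, if nonempty, is a cluster with center $p_k$ and radius~$\rho_k$. Summing over the nonempty sets $J_k$ and using $d_j/\rho_k\leq1$, we get
\[
\cost(\alg)\leq\sum_k\rho_k^\alpha\sum_{j\in J_k}(d_j/\rho_k)^\alpha
\leq\sum_k\rho_k^\alpha\sum_{j\in J_k}(d_j/\rho_k)^\beta
\leq c\cdot\OPT.\qedhere
\]
\end{proof}

From now on we fix a cluster $J$ with center $o$, and we choose the unit of length so that $\rho=1$. Thus $d_j\leq|op_j|\leq1$ for $j\in J$, and our task is to bound $\sum_{j\in J}d_j^\beta$.

\subsection{The competitive ratio of \NN\ and \CI\ for $\alpha>2$}
Points with $d_j>s$ are more than $s$ apart, so only few of them fit in the unit disk. The next lemma is a weighted form of this fact. Define $m(s):=\min(s,1-s)$.

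\begin{lemma}\label{lem:disks}
For every $0<s<1$ we have
\[
\sum_{j\in J:\ d_j>s}\min(s,d_j-s)^2\;\leq\;(1+m(s))^2-s^2.
\]
\end{lemma}
\begin{proof}
For each $j$ in the sum, draw the open disk of radius $a_j:=\min(s,d_j-s)$ around~$p_j$. These disks are pairwise disjoint, because for $i<j$ we have
\[
a_i+a_j\leq s+(d_j-s)=d_j\leq|p_ip_j|.
\]
Since $|op_j|-a_j\geq s$ and $|op_j|+a_j\leq1+m(s)$, they lie in the annulus around $o$ with radii $s$ and $1+m(s)$. Now compare areas.
\end{proof}

Integrating over the scale $s$ turns the left-hand side into a sum of powers.

\begin{theorem}\label{thm:large}
Let $2<\beta\leq\alpha$. Then \NN\ and \CI\ are $F_\beta$-competitive in $\Reals^2$. In particular, they are $12.94$-competitive once $\alpha$ is at least the minimizer $\alpha^*\approx4.3$ of $F_\beta$.
\end{theorem}
\begin{proof}
Multiply the inequality of Lemma~\ref{lem:disks} by $w(s):=(\beta-1)(\beta-2)s^{\beta-3}$, which is positive and integrable on $(0,1)$, and integrate. Substituting $s=d_jt$ in the term of index $j$ gives
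\begin{equation}\label{eq:integrated}
\Bigl(\sum_{j\in J}d_j^\beta\Bigr)\int_0^1 m(t)^2\,w(t)\,dt
\;\leq\;\int_0^1\bigl((1+m(s))^2-s^2\bigr)\,w(s)\,ds.
\end{equation}
On both halves of the interval $[0,1]$ we have
\[
m(s)^2=(1-s)^2-2(\tfrac12-s)_+
\qquad\text{and}\qquad
(1+m(s))^2-s^2=4(1-s)-6(\tfrac12-s)_+.
\]
Since $\int_0^a(a-s)\,w(s)\,ds=a^{\beta-1}$ and $\int_0^1(1-s)^2\,w(s)\,ds=2/\beta$, Inequality~\eqref{eq:integrated} becomes
\[
\sum_{j\in J}d_j^\beta\;\leq\;\frac{4-6\cdot2^{1-\beta}}{2/\beta-2\cdot2^{1-\beta}}\;=\;F_\beta.
\]
The first claim now follows from Lemma~\ref{lem:charge}, and the second from $F_{\alpha^*}\leq F_{4.3}<12.94$.
\end{proof}

\subsection{The competitive ratio of \NN\ and \CI\ for $\alpha=2$}\label{se:two}
The bound $F_\beta$ tends to infinity as $\beta$ decreases to 2. For $\alpha=2$ we therefore use that a point with index in $U$ avoids all the ranges that were assigned before it arrived.

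For $j\in U$, let $q_j$ be the earlier point whose range \alg\ raises to reach $p_j$. Then $|p_jq_j|\geq d_j$. The \emph{charging sector} $W_j$ is the open circular sector with apex $p_j$, radius $d_j/2$ and angle $60^\circ$ that is bisected by the ray from $p_j$ through~$q_j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill[black!20] (0,0) -- (-30:1.5) arc (-30:30:1.5) -- cycle;
\draw (3,0) ++(200:3) arc (200:105:3);
\draw[dashed] (45:1.9) circle (0.95);
\draw (0,0) -- (3,0) -- (45:1.9) -- cycle;
\fill (0,0) circle (1.3pt) node[left] {$p_i$};
\fill (3,0) circle (1.3pt) node[right] {$q_i$};
\fill (45:1.9) circle (1.3pt) node[above] {$p_j$};
\fill (25:1.35) circle (1.3pt) node[above right] {$x$};
\node at (1.1,-0.28) {$W_i$};
\end{tikzpicture}
\caption{If $W_i$ meets the dashed disk, of radius $|p_ip_j|/2$, then $p_j$ is within range of $q_i$.}
\label{fig:sector}
\end{figure}

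\begin{lemma}\label{lem:sectors}
The charging sectors are pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose that $x\in W_i\cap W_j$, where $i,j\in U$ and $i<j$; see Figure~\ref{fig:sector}. Put $\ell:=|p_ip_j|$ and $R:=|p_iq_i|$. Since $d_j\leq\ell$, the point $x$ lies in the open disk of radius $\ell/2$ around~$p_j$. Hence
\[
\angle xp_ip_j<\arcsin\tfrac12=30^\circ\qquad\text{and}\qquad|p_ix|>\ell/2.
\]
On the other hand, $x\in W_i$ gives
\[
\angle q_ip_ix<30^\circ\qquad\text{and}\qquad|p_ix|<d_i/2\leq R/2.
\]
Thus $\angle q_ip_ip_j<60^\circ$ and $\ell<R$. By the law of cosines, $|q_ip_j|^2<R^2+\ell^2-R\ell<R^2$. But the range of $q_i$ has been at least $R$ since $p_i$ was handled, which contradicts $j\in U$.
\end{proof}

\begin{theorem}\label{thm:two}
For $\alpha=2$, and indeed for every $\alpha\geq2$, both \NN\ and \CI\ are $54$-competitive in~$\Reals^2$.
\end{theorem}
\begin{proof}
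For $j\in J$, the sector $W_j$ has area $\pi d_j^2/24$ and lies within distance $|op_j|+d_j/2\leq3/2$ of~$o$. By Lemma~\ref{lem:sectors} we get $\sum_{j\in J}\pi d_j^2/24\leq9\pi/4$, that is, $\sum_{j\in J}d_j^2\leq54$. Apply Lemma~\ref{lem:charge} with $\beta=2$.
\end{proof}

\paragraph{Relation to 2-\NN.}
De Berg \emph{et al.}\ also consider the strategy 2-\NN, which raises the range of the nearest neighbor $q_j$ to $2d_j$. Their analysis, whose disjointness proof they attribute to anonymous referees, uses the whole disks of radius $d_j/2$ around the points~$p_j$. If two of these open disks meet, then $\ell<d_i$ as above, so $|q_ip_j|<2d_i$ and $p_j$ was within range. Hence $\sum_{j\in J}d_j^2\leq9$, and as $p_j$ costs at most $4d_j^2$, their ratio of 36 for $\alpha=2$ follows. Lemma~\ref{lem:sectors} shows that without the doubling one can still keep a sixth of each disk.

\section{Concluding Remarks}
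We derived the planar upper bounds for \NN\ and \CI\ from two comparisons of areas. The proofs apply to any strategy that pays nothing for a point already within range, and at most $d_j^\alpha$ for any other point~$p_j$. We chose the radius and the angle of the sectors to keep the argument short, and did not try to optimize the constant 54. De Berg \emph{et al.}\ prove a lower bound of about 7.61 for \NN\ when $\alpha=2$, and they expect the true ratio to be much nearer to that value than to their upper bound. It would be interesting to know whether an equally short argument can come close to it.

\end{document}
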